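\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,amscd}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\rEnd}{\widetilde{\mathrm{End}}}
\newcommand{\Nil}{\mathrm{Nil}}
\newcommand{\Perf}{\mathrm{Perf}}
\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\Tor}{\mathrm{Tor}}
\newcommand{\HH}{\mathrm{HH}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\pr}{\mathrm{pr}}
\DeclareMathOperator*{\colim}{colim}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}[definition]{Example}
\newtheorem{remark}[definition]{Remark}
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
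\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}

\begin{document}

\title[Endomorphisms and Cohn localisation]{The $K$-Theory of All Endomorphisms\\ and Cohn Localisation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We describe the $K$-theory of all endomorphisms over an arbitrary space or ring spectrum by means of a derived localisation of the polynomial ring. This removes the central polynomials from a theorem of Levikov, and it holds with bimodule coefficients and for every localising invariant. We then decide whether Grayson's theorem extends to all rings with Cohn's localisation in place of the derived one. It does for coherent rings. For the group ring of a certain closed aspherical manifold it fails in every positive degree.
\end{abstract}
\maketitle

\section{Introduction}
For a ring $A$ let $\rEnd_i(A)$ be the $i$-th $K$-group of endomorphisms of finitely generated projective $A$-modules, with the summand $K_i(A)$ removed. If $A$ is commutative, the theorems of Almkvist (\cite{Alm74}, for $i=0$) and Grayson (\cite{Gra77}) give
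\begin{equation}\label{eq:Grayson}
\rEnd_i(A)\cong\tilde K_{i+1}(\Sigma^{-1}A[x]),
\end{equation}
where $\Sigma$ is the set of square matrices over $A[x]$ which are invertible at $x=0$. Over a non-commutative ring Grayson treats the endomorphisms satisfying a monic polynomial with central coefficients. Levikov (\cite{Lev15}) carried this over to the algebraic $K$-theory of spaces, extending the description of the nil-terms by Klein and Williams (\cite{KW08}).

Outside the commutative case many endomorphisms satisfy no such polynomial. When all of them are admitted, the right hand side of \eqref{eq:Grayson} has to be read as a Cohn localisation. In this form \eqref{eq:Grayson} was proved for $i=0$ by Ranicki (\cite[10.21]{Ran98}), and for all $i$ by Ranicki and Sheiham (\cite{RS06}) under the hypothesis that the localisation is stably flat. For endomorphisms with coefficients in a bimodule, Lindenstrauss and McCarthy (\cite{LM12}) propose that a suitable localisation of the tensor algebra should play the same role. They prove this for connected bimodules, and Betley (\cite{Bet05}) proved it over fields.

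We have two goals. The first is a version of Levikov's theorem without hypotheses, Theorem \ref{Main Theorem}. The localisation which appears there is a ring spectrum, even if one starts with a ring. The second goal, which takes most of the work, is to decide whether \eqref{eq:Grayson} itself holds for all rings. This is Theorem \ref{Ring Theorem}: it holds for coherent rings, but Ranicki's degree $i=0$ is the only degree $i\geq0$ in which it holds for all rings, or even for all group rings of closed aspherical manifolds.

\section{Definitions and Main Theorem}
\subsection{}
Ring spectra are associative, modules are right modules unless stated otherwise, and their tensor products are derived. We write $\hom$ for mapping spectra and $[j]$ for shifts. A \textit{localising invariant} $E$ is a functor from small idempotent complete stable $\infty$-categories to a stable $\infty$-category which takes exact sequences to fibre sequences. Examples are non-connective $K$-theory, denoted $K$, as well as $THH$ and $TC$. We put $E(R)=E(\Perf(R))$. The case of spaces is $R=\Sph[M]$, with $M$ a simplicial monoid such as the loop group of a connected space. Then $\Perf(R)$ is the stabilisation of the category of finitely dominated $M$-spaces.

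For a thick subcategory $\cK\subset\mathcal C$ let $\mathcal C/\cK$ be the idempotent completion of the Verdier quotient. We use the standard description (cf.\ \cite[\S5]{BGT13}, \cite[I.3.3]{NS18})
\begin{equation}\label{eq:quotient}
\hom_{\mathcal C/\cK}(X,Y)\simeq\colim_{Z\to Y,\ Z\in\cK}\hom(X,Y/Z)\simeq\hom(X,Y').
\end{equation}
The colimit is filtered, and $Y\to Y'$ is any map in $\Ind(\mathcal C)$ with fibre in $\Ind(\cK)$ and $\hom(\cK,Y')=0$.

If $\mathcal C=\Perf(T)$, the quotient is $\Perf(L)$, where $L$ is the endomorphism ring of $T$ in the quotient. We call $L$ the \textit{derived localisation} of $T$ at $\cK$ (cf.\ \cite{Dw06}). The map $T\to L$ is initial among maps of ring spectra along which extension of scalars annihilates $\cK$, and $L\otimes_TL\simeq L$.

\subsection{}
Let $R$ be a ring spectrum and $N$ an $R$-bimodule. Let $T=\bigoplus_{n\geq0}N^{\otimes_Rn}$ be the tensor algebra, with its augmentation $T\to R$. Denote by $\End(R;N)$ the stable $\infty$-category of pairs $(P,f)$ with $P\in\Perf(R)$ and $f\colon P\to P\otimes_RN$. Such a pair determines the perfect $T$-module
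\[
\Phi(P,f)=\mathrm{cofibre}\,(1-f\colon P\otimes_RT\to P\otimes_RT),
\]
which is annihilated by the augmentation.

\begin{definition}
A \textit{parameter} is a thick subcategory $\cS\subset\End(R;N)$ containing $(R,0)$. Let $\cK_\cS\subset\Perf(T)$ be the thick subcategory generated by $\Phi(\cS)$, and $L_\cS$ the derived localisation of $T$ at $\cK_\cS$.
\end{definition}

The forgetful functor and the augmentation give split surjections $E(\cS)\to E(R)$ and $E(L_\cS)\to E(R)$. Their fibres are denoted $\tilde E(\cS)$ and $\tilde E(L_\cS)$.

\begin{example}\label{Examples}\quad
\begin{enumerate}
\item The smallest parameter is the thick subcategory $\Nil$ generated by $(R,0)$. Here $L_\Nil=T$.
\item Let $N=R$, so that $T=R[x]$. Let $S$ be a multiplicative set of monic polynomials containing $x$, whose coefficients act on $R$-modules by natural endomorphisms. The pairs with $h(f)\simeq0$ for some $h\in S$ form a parameter $\End^S$. For $R=\Sph[M]$ this is the setting of \cite{Lev15}.
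\item The largest parameter is $\End(R;N)$ itself. For $N=R$ we denote its localisation by $L(R)$. In general it is not of the form (2). For instance, if $M$ is a free group of rank two, multiplication by a generator satisfies no monic polynomial over the centre of $\ZZ M$.
\end{enumerate}
\end{example}

\subsection{}
We can now state the results.

\begin{theorem}\label{Main Theorem}
For every ring spectrum $R$, bimodule $N$, parameter $\cS$ and localising invariant $E$ there is a natural equivalence
\[
\tilde E(\cS)\simeq\Omega\tilde E(L_\cS).
\]
Moreover, $\cS\mapsto\cK_\cS$ is a bijection from the set of parameters to the set of thick subcategories of $\Perf(T)$ annihilated by the augmentation.
\end{theorem}

The second sentence says that the theorem covers every derived localisation of $T$ for which the right hand side makes sense.

Let $A$ be an ordinary ring and $\Lambda=\Sigma^{-1}A[x]$ the Cohn localisation. By \cite{BGT16} the group $\tilde K_i(\End(A;A))$ is $\rEnd_i(A)$ for $i\geq0$, and by Lemma \ref{pi0} below $L(A)$ is connective with $\pi_0L(A)=\Lambda$. So we obtain natural maps
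\[
\chi_i\colon\rEnd_i(A)\cong\tilde K_{i+1}(L(A))\longrightarrow\tilde K_{i+1}(\Lambda).
\]
Recall that $\Lambda$ is \textit{stably flat} if $\Tor_j^{A[x]}(\Lambda,\Lambda)=0$ for all $j>0$.

\begin{theorem}\label{Ring Theorem}\quad
\begin{enumerate}
\item For every ring $A$ the map $\chi_0$ is bijective, and there is an exact sequence
\begin{multline*}
\rEnd_2(A)\xrightarrow{\chi_2}\tilde K_3(\Lambda)\to\HH_0\big(\Lambda;\Tor_2^{A[x]}(\Lambda,\Lambda)\big)\\
\to\rEnd_1(A)\xrightarrow{\chi_1}\tilde K_2(\Lambda)\to0.
\end{multline*}
\item If $A$ is a filtered colimit of left or right coherent rings, then $L(A)\simeq\Lambda$. Hence $\Lambda$ is stably flat and all $\chi_i$ are bijective.
\item There is a closed aspherical manifold $W$ such that, for $A=\ZZ[\pi_1W]$, the kernel of $\chi_i$ has infinite rank for every $i\geq1$. In particular $\Lambda$ is not stably flat.
\end{enumerate}
\end{theorem}

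Part (2) includes all commutative rings and all Noetherian rings. The two closest results in the literature are the following. In the first, $\tilde S$ is the set of reverse polynomials $\tilde h(x)=x^{\deg h}h(x^{-1})$ with $h\in S$.

\begin{theorem}[\cite{Lev15}]\label{Levikov}
In Example \ref{Examples} (2), with $R=\Sph[M]$, the reduced connective $K$-theory of $\End^S$ is the loop space of the reduced $K$-theory of finitely dominated $(M\times\mathbb N)$-spaces modulo those on which the telescope of some $\tilde h\in\tilde S$ is stably contractible.
\end{theorem}

This is a case of Theorem \ref{Main Theorem}. Indeed, $\Phi(P,f)$ is the telescope $P[f^{-1}]$ with $x$ acting as $f^{-1}$. By compactness of $P$ its $\tilde h$-telescope vanishes exactly when $fh(f)$ is nilpotent. As $\tilde h(0)=1$, the perfect modules with a vanishing $\tilde h$-telescope are annihilated by the augmentation. So they correspond to $\End^S$ under the bijection, whose inverse is the preimage under $\Phi$.

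\begin{theorem}[{\cite[Theorem 5]{RS06}}, one variable]
If $\Lambda$ is stably flat, then \eqref{eq:Grayson} holds for all $i$.
\end{theorem}

Theorem \ref{Ring Theorem} verifies this hypothesis for coherent rings and shows that it is not automatic. The first Cohn localisations which are not stably flat were constructed in \cite{NRS04}. A related failure in degree zero is due to Sheiham (\cite{She01}), who showed that $\Lambda\to A[[x]]$ need not be injective.

\begin{remark}
The parameter $\Nil$ is treated for localising invariants by Land and Tamme (\cite{LT23}) and by Kirstein and Kremer (\cite{KK24}). Our proof of Theorem \ref{Main Theorem} follows Grayson's use of the projective line, in the form of Schofield's localisation of triangular matrix rings (\cite{Sch85}), and we claim no novelty for that method.
\end{remark}

\section{The projective line}
\subsection{}
Let $\widehat\PP$ be the stable $\infty$-category of quadruples $Y=(P,Q,\alpha,\beta)$, where $P$ and $Q$ are $R$-modules, $\alpha\colon P\to Q$ and $\beta\colon P\to Q\otimes_RN$. Colimits are formed componentwise, and $\hom(Y,Y')$ is the fibre of the difference map
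\begin{equation}\label{eq:hom}
\hom(P,P')\oplus\hom(Q,Q')\longrightarrow\hom(P,Q')\oplus\hom(P,Q'\otimes_RN).
\end{equation}
The \textit{projective line} $\PP=\PP(R;N)$ is the full subcategory on which $P$ and $Q$ are perfect. For $N=R$ this is the usual description of $\PP^1$ by Kronecker modules. Put
\[
\cO=(0,R,0,0),\qquad\cO'=(R,0,0,0),\qquad Z=(R,R,1,0).
\]
By \eqref{eq:hom} these objects corepresent $Q$, the fibre of $(\alpha,\beta)$ and the fibre of $\beta$, respectively. So $\cO$ and $\cO'$ are compact generators of $\widehat\PP$. The cofibre sequences
\[
(0,Q,0,0)\to Y\to(P,0,0,0)
\]
show that they generate $\PP$ as a thick subcategory, whence $\widehat\PP=\Ind(\PP)$. The same sequences give a split exact sequence $\Perf(R)\to\PP\to\Perf(R)$, and therefore an equivalence
\begin{equation}\label{eq:split}
(P,Q)\colon E(\PP)\xrightarrow{\ \simeq\ }E(R)\oplus E(R).
\end{equation}

We identify $\End(R;N)$ with the thick subcategory of $\PP$ on which $\alpha$ is an equivalence, by $(P,f)\mapsto(P,P,1,f)$. Then $\Phi$ extends to a colimit preserving functor on $\widehat\PP$,
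\[
\Phi(Y)=\mathrm{cofibre}\,(\alpha-\beta\colon P\otimes_RT\to Q\otimes_RT).
\]

\subsection{An auxiliary result}

\begin{proposition}\label{affine}
The functor $\Phi$ induces an equivalence $\PP/\Nil\simeq\Perf(T)$.
\end{proposition}
\begin{proof}
We have $\Phi(Z)=0$ and $\Phi(\cO)=T$. The cofibre sequence $\cO\to Z\to\cO'$ shows that $\cO$ generates $\PP/\Nil$. So it suffices to compare the endomorphisms of $\cO$ with those of $T$.

Let $\mu\colon T\otimes_RN\to T$ be the multiplication and put $Y_\infty=(T\otimes_RN,T,\mu,1)$. Then $\hom(Z,Y_\infty)=0$. Filter $Y_\infty$ by the objects
\[
Y_n=(T_{\leq n-1}\otimes_RN,\ T_{\leq n},\ \mu,\ \text{inclusion}),\qquad n\geq0,
\]
where $T_{\leq n}$ is the sum of the tensor powers of degree at most $n$. Then $Y_0=\cO$, and $Y_n/Y_{n-1}\simeq(N^{\otimes n},N^{\otimes n},1,0)$ lies in $\Ind(\Nil)$. By \eqref{eq:quotient},
\[
\hom_{\PP/\Nil}(\cO,\cO)\simeq\hom(\cO,Y_\infty)\simeq T.
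\]
The map induced by $\Phi$ is the map $t\mapsto t\otimes1$ from $T$ to $\Phi(Y_\infty)\simeq\Phi(\cO)$. Now $\Phi(Y_\infty)$ is the cofibre of
\[
\mu\otimes1-1\otimes\mu'\colon T\otimes_RN\otimes_RT\to T\otimes_RT,
\]
with $\mu'\colon N\otimes_RT\to T$ the multiplication. Modulo the summand $T\otimes1$ this map is triangular for the degree of the last factor, with equivalences on the diagonal. Hence $T\to\Phi(Y_\infty)$ is an equivalence.
\end{proof}

\section{The Proof}
\subsection{}
\begin{proof}[Proof of Theorem \ref{Main Theorem}]
A parameter $\cS$ contains $\Nil$, so Proposition \ref{affine} gives $\PP/\cS\simeq\Perf(T)/\cK_\cS=\Perf(L_\cS)$. The bimodule map $N\to0$ induces a map of fibre sequences
\[
\begin{CD}
E(\cS)@>>>E(\PP(R;N))@>>>E(L_\cS)\\
@VVV@VVV@VVV\\
E(R)@>>>E(\PP(R;0))@>>>E(R).
\end{CD}
\]
The middle map is an equivalence by \eqref{eq:split}. Taking vertical fibres gives $\tilde E(\cS)\simeq\Omega\tilde E(L_\cS)$.

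By Proposition \ref{affine}, taking preimages under $\Phi$ is a bijection from the thick subcategories of $\Perf(T)$ to the thick subcategories of $\PP$ containing $\Nil$. Since $\Phi(Y)\otimes_TR$ is the cofibre of $\alpha$, the kernel of the augmentation corresponds to $\End(R;N)$. This proves the second assertion.
\end{proof}

\subsection{}
We turn to the largest parameter.

\begin{lemma}\label{pi0}
Let $R$ be connective and $\Sigma$ the set of square matrices over $\pi_0R[x]$ which are invertible at $x=0$. Then $L(R)$ is initial among the ring spectra under $R[x]$ in which $\Sigma$ becomes invertible. It is connective, and $\pi_0L(R)$ is the Cohn localisation of $\pi_0R[x]$ at $\Sigma$.
\end{lemma}
\begin{proof}
We first show that the pairs $(R^r,f)$ generate $\End(R;R)$ as a thick subcategory. Let $(P,f)$ be given. After a shift $P$ is connective, of Tor-amplitude at most $d$, say. If $d=0$ then $P$ is projective, and $(P,f)$ is a retract of a pair on a free module. If $d>0$, choose $R^r\to P$ surjective on $\pi_0$ and lift $f$ to $R^r$. The fibre of the resulting map of pairs is connective of Tor-amplitude at most $d-1$, and we conclude by induction.

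So $L(R)$ is obtained by inverting the matrices $1-xf$, which lie in $\Sigma$. Conversely, by Theorem \ref{Main Theorem} it annihilates the cofibre $C_\sigma$ of every $\sigma\in\Sigma$. This gives the universal property.

As a module, $L(R)$ arises from $R[x]$ by repeatedly coning off all essential maps from the $C_\sigma[j]$. Such a map to a connective module has $j\geq-1$, and then its cone is connective. So $L(R)$ is connective. Mapping it to ordinary rings identifies $\pi_0$.
\end{proof}

The universal property shows that $L$ commutes with filtered colimits and with passage to the opposite ring.

\begin{lemma}\label{Tor}
Let $A$ be a ring, $L=L(A)$ and $\Lambda=\pi_0L$. For every right $\Lambda$-module $X$ we have
\[
\Tor_0^{A[x]}(X,\Lambda)=X,\qquad\Tor_1^{A[x]}(X,\Lambda)=0,
\]
and similarly for left modules. Moreover $\Tor_2^{A[x]}(\Lambda,\Lambda)\cong\pi_1L$.
\end{lemma}
\begin{proof}
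Since $X\otimes_{A[x]}L\simeq X$, there is a cofibre sequence
\[
X\otimes_{A[x]}\tau_{\geq1}L\to X\to X\otimes_{A[x]}\Lambda.
\]
Its long exact sequence gives the first two formulae and identifies $\Tor_2(X,\Lambda)$ with $\Tor_0(X,\pi_1L)$. For $X=\Lambda$ the latter is $\pi_1L$, by the first formula for left modules.
\end{proof}

\subsection{}
\begin{proof}[Proof of Theorem \ref{Ring Theorem} (1) and (2)]
(1) For a $1$-connected map $L\to\Lambda$ of simplicial rings with fibre $I$, the fibre of $K(L)\to K(\Lambda)$ is simply connected and has $\pi_2\cong\HH_0(\pi_0L;\pi_1I)$ (\cite[1.1, 1.2]{Wal78}). Apply this to $L(A)\to\Lambda$ and use Lemma \ref{Tor}.

(2) It suffices to treat a right coherent ring $A$. Since $\Perf(L(A))=\PP/\End(A;A)$, formula \eqref{eq:quotient} gives a cofibre sequence
\[
\colim_{(P,f)\to\cO}P\longrightarrow A\longrightarrow L(A).
\]
We show that $\colim\pi_jP=0$ for $j\geq0$. Then $L(A)$ has no higher homotopy.

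Let $(P,f)\to\cO$ be given. As $A$ is coherent, $\pi_jP$ is finitely generated. Choose a map $P'=A^r[j]\to P$ which is surjective on $\pi_j$, and lift $f$ to obtain a map $(P',f')\to(P,f)$. By \eqref{eq:hom},
\[
\pi_0\hom((P',f'),\cO)\cong\pi_1\hom(P',A)=0.
\]
Therefore $(P,f)\to\cO$ factors through the cofibre of $(P',f')\to(P,f)$, and $\pi_jP$ maps to zero in $\pi_j(P/P')$. Finally, $L(A)\simeq\Lambda$ implies stable flatness because $L\otimes_{A[x]}L\simeq L$.
\end{proof}

\section{The counterexample}
\subsection{}
Put $\FF=\QQ(x)$. Every thick subcategory of $\Perf(A[x])$ is preserved by the action of $\Perf(\ZZ[x])$, so $L(A)$ is a $\ZZ[x]$-algebra. For a group $\Theta$ define
\[
D(\Theta)=L(\ZZ\Theta)\otimes_{\ZZ[x]}\FF,\qquad\Lambda(\Theta)=\pi_0D(\Theta).
\]
By the universal property, $\Lambda(\Theta)$ has an anti-involution extending $\theta\mapsto\theta^{-1}$, and central elements of $\Theta$ are central in it. Lemma \ref{Tor} and its proof apply equally to $\FF\Theta\to D(\Theta)$.

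From now on tensor products of ordinary modules are underived. We write $\Tor^\Theta$ and $\otimes_\Theta$ for the functors over $\FF\Theta$. Recall that $\Tor_*^\Theta(X,Y)=H_*(\Theta;X\otimes_\FF Y)$, for the action $\theta(u\otimes v)=u\theta^{-1}\otimes\theta v$.

\begin{lemma}\label{double}
Let $J\subset\Theta$ be a subgroup and $\hat\Theta=\Theta*_J\Theta$.
\begin{enumerate}
\item Multiplication of the two copies is an injection $\Lambda(\Theta)\otimes_J\Lambda(\Theta)\to\Lambda(\hat\Theta)$.
\item If $\pi_1D(\hat\Theta)=0$, then $\Tor_1^J(\Lambda(\Theta),\Lambda(\Theta))=0$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\Theta_1,\Theta_2$ be the two copies, $\Lambda_k=\Lambda(\Theta_k)$ and $\hat\Lambda=\Lambda(\hat\Theta)$. The fold map shows that $\Tor_j^J(\Lambda_1,\Lambda_2)$ injects into the middle term of the Mayer--Vietoris sequence
\[
\Tor_{j+1}^{\hat\Theta}(\hat\Lambda,\hat\Lambda)\to\Tor_j^J(\hat\Lambda,\hat\Lambda)\to\Tor_j^{\Theta_1}(\hat\Lambda,\hat\Lambda)\oplus\Tor_j^{\Theta_2}(\hat\Lambda,\hat\Lambda).
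\]
Its maps to the two summands on the right factor through $\Tor_j^{\Theta_1}(\Lambda_1,\hat\Lambda)$ and $\Tor_j^{\Theta_2}(\hat\Lambda,\Lambda_2)$. We apply Lemma \ref{Tor}. For $j=0$ both of these groups are $\hat\Lambda$, both maps to them are the multiplication, and the left hand term is zero. For $j=1$ both groups vanish, and the left hand term is $\pi_1D(\hat\Theta)$.
\end{proof}

\subsection{}
Let $B=\ZZ[1/6]$, with elements written $a^b$, and let
\[
G=B\rtimes\ZZ^2=\langle a,s,t\mid st=ts,\ sas^{-1}=a^4,\ tat^{-1}=a^9\rangle.
\]
Let $G'=G\times\langle c\rangle$ with $c$ of infinite order. Put $Y=\Lambda(G')$ and $X=Y/(a-1)Y$. We regard $X$ as a right and $Y$ as a left $G$-module.

\begin{proposition}\label{key}
$\Tor_1^G(X,Y)\neq0$.
\end{proposition}
\begin{proof}
\textit{Step 1: a Hecke algebra.} The elements $r\in Y$ with $r(a-1)\in(a-1)Y$ form a subring in which $(a-1)Y$ is a two-sided ideal. Let $\cH\subset X$ be the quotient ring. For $d$ dividing a power of $6$ put
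\[
e_d=\frac1d\sum_{j=0}^{d-1}a^{j/d},\qquad s^*=e_4s^{-1},\qquad t^*=e_9t^{-1}.
\]
All of $\QQ B$ maps to $\cH$. So do $s$ and $s^*$, since
\[
s(a-1)=(a-1)(1+a+a^2+a^3)s,\qquad s^*(a-1)=(a-1)\tfrac14s^{-1},
\]
and likewise $t$ and $t^*$. In $\cH$ we have relations of the kind familiar from the Bost--Connes algebra (\cite{BC95}):
\begin{equation}\label{eq:Hecke}
e_de_{d'}=e_{\mathrm{lcm}(d,d')},\qquad se_4=s,\qquad e_4s^*=s^*,\qquad ss^*=1,
\end{equation}
and the same with $t,t^*,e_9$ in place of $s,s^*,e_4$. Furthermore, each of $s,s^*,e_2,e_4$ commutes in $\cH$ with each of $t,t^*,e_3,e_9$. To check all this, note that $e_d$ becomes the averaging idempotent of the subgroup of order $d$ in $B/\langle a\rangle$. Multiplication by $4$ kills the subgroup of order $4$ and is bijective on those of order $3$ and $9$, and symmetrically for multiplication by $9$. Finally, $s^*e_d=e_{4d}s^{-1}$ and $t^*e_d=e_{9d}t^{-1}$.

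Let $\lambda=36xc$, a central unit of $Y$. For $r\in\{s,s^*,t,t^*\}$ we have $r(a-1)=(a-1)r'$ with $36r,36r'\in\ZZ G$. So $1-\lambda r$ and $1-\lambda r'$ are units of $Y$, and
\[
(1-\lambda r)^{-1}(a-1)=(a-1)(1-\lambda r')^{-1}.
\]
Thus the following elements of $Y$ define elements of $\cH$:
\begin{align*}
U&=u_0(1-\lambda s)^{-1}(1-\lambda t)^{-1},&u_0&=(e_2-e_4)(e_3-e_9),\\
V&=(1-\lambda s^*)^{-1}(1-\lambda t^*)^{-1}v_0,&v_0&=(1-e_2)(1-e_3).
\end{align*}
By the commutation rules, $U(1-\lambda s)\in\cH(e_2-e_4)$ and $V-\lambda s^*V\in(1-e_2)\cH$. Multiply the second relation on the left by $s$ and by $e_2-e_4$, and use \eqref{eq:Hecke}. We obtain in $\cH$
\begin{equation}\label{eq:UV}
U-\lambda Us\in\cH(e_2-e_4),\qquad sV=\lambda V,\qquad(e_2-e_4)V=0.
\end{equation}
The same holds with $t$ and $e_3-e_9$ in place of $s$ and $e_2-e_4$.

\textit{Step 2: a cycle.} For $u\in\cH$ we have $u(a-1)=0$ in $X$. Hence $u\otimes v\in X\otimes_BY$ depends only on the class of $v$ modulo $(a-1)Y$. Let $\omega=U\otimes V$. The first and third relations of \eqref{eq:UV} give $\omega=\lambda Us\otimes V$, and then the second gives
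\[
s\cdot\omega=\lambda U\otimes sV=\lambda U\otimes\lambda V.
\]
In the same way $t\cdot\omega=\lambda U\otimes\lambda V$. So $\omega$ is fixed by $g=st^{-1}$. It defines a class in $H_1(\langle g\rangle;X\otimes_BY)$, with image
\[
[\omega]\in H_1(G/B;X\otimes_BY).
\]
This group is a quotient of $H_1(G;X\otimes_\FF Y)=\Tor_1^G(X,Y)$. It remains to show that $[\omega]\neq0$.

\textit{Step 3: two annihilators.} The coinvariants $X_B$ and $Y_B$ are modules over $\cR=\FF[s^{\pm1},t^{\pm1}]$. Let $\bar U\in X_B$ and $\bar V\in Y_B$ be the images of $U$ and $V$. By \eqref{eq:UV}, both $s$ and $t$ act on $\bar U$ as $\lambda^{-1}$ and on $\bar V$ as $\lambda$. We claim that the annihilator of each is exactly $\mathfrak p=(s-t)$. Otherwise, after clearing denominators, $\bar U$ or $\bar V$ is killed by some non-zero $h\in\QQ[x,c]$.

The universal property gives a ring map $Y\to\QQ G'((x))$. For $y\in Y$ let $\pr_n(y)\in\QQ[B\times\langle c\rangle]((x))$ be the coefficient of $(st)^n$ in the image of $y$, group elements being written as $a^bc^ms^it^j$. The map $\pr_n$ is left linear over $\QQ B[x,c]$, and $\pr_n(ya^b)=\pr_n(y)a^{36^nb}$. The augmentation ideal of $\QQ B$ is the increasing union of the ideals generated by $a^{1/6^k}-1$. Note also that neither $u_0$ nor $v_0$ lies in $(a-1)\QQ B$.

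If $h\bar U=0$, then $hU\in(a-1)Y+Y(a^{1/6^k}-1)$ for some $k$. For $2n\geq k$ it follows that $\pr_n(hU)$ is divisible by $a-1$. But $\pr_n(hU)=h\lambda^{2n}u_0$, a contradiction.

If $h\bar V=0$, then $hV\in(a^{1/6^k}-1)Y$ for some $k$. For $2n\geq k$ and $d=36^n$ it follows that $\pr_{-n}(hV)$ is divisible by $a^{1/d}-1$. But $(s^*)^n(t^*)^n=e_d(st)^{-n}$, so
\[
\pr_{-n}(hV)=h\lambda^{2n}\,e_d\,(st)^{-n}v_0(st)^n.
\]
Modulo $a^{1/d}-1$ we have $e_d\equiv1$ and $(st)^{-n}v_0(st)^n\not\equiv0$. This contradiction proves the claim.

\textit{Step 4: the cycle does not bound.} By Step 3, $\bar U$ and $\bar V$ define injections of $\cR/\mathfrak p$ into $X_B$ and $Y_B$. Consider the image of $[\omega]$ in
\[
H_1(G/B;X_B\otimes_\FF Y_B)=\Tor_1^\cR(X_B,Y_B).
\]
It comes from the class of the $g$-fixed element $1\otimes1$ in $\Tor_1^\cR(\cR/\mathfrak p,\cR/\mathfrak p)\cong\cR/\mathfrak p$, which is a generator. Now localise at $\mathfrak p$. The generator remains non-zero. Over the discrete valuation ring $\cR_\mathfrak p$ the functor $\Tor_1$ preserves injections in each variable. Hence $[\omega]\neq0$.
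\end{proof}

\subsection{}
We now double twice. Put
\[
\Gamma=G'*_GG'=G\times F_2,\qquad\Pi=\Gamma*_{\langle a\rangle}\Gamma.
\]

\begin{proposition}\label{nondiscrete}
$\pi_1D(\Pi)\neq0$.
\end{proposition}
\begin{proof}
Suppose that $\pi_1D(\Pi)=0$. By Lemma \ref{double} (2) the group $H_1(\langle a\rangle;\Lambda(\Gamma)\otimes_\FF\Lambda(\Gamma))$ vanishes, so this tensor product has no non-zero $a$-fixed element. If $\rho\in\Lambda(\Gamma)$ satisfies $a\rho=\rho$, and $\bar\rho$ is its image under the anti-involution, then $\bar\rho\otimes\rho$ is fixed, and hence $\rho=0$. So left multiplication by $a-1$ is injective on $\Lambda(\Gamma)$. It is then injective on the retract $Y$, and by Lemma \ref{double} (1) also on $Y\otimes_GY$.

Since $\Gamma$ is a retract of $\Pi$, we have $\pi_1D(\Gamma)=0$. Lemma \ref{double} (2) gives $\Tor_1^G(Y,Y)=0$. The short exact sequence $0\to Y\to Y\to X\to0$ induces an exact sequence
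\[
\Tor_1^G(Y,Y)\to\Tor_1^G(X,Y)\to Y\otimes_GY\xrightarrow{a-1}Y\otimes_GY.
\]
Therefore $\Tor_1^G(X,Y)=0$, contradicting Proposition \ref{key}.
\end{proof}

\subsection{}
To detect this in $K$-theory we use the trace of a square zero extension (cf.\ \cite{Goo86}, \cite{DM94}). Let $C$ be a simplicial $\FF$-algebra, $N$ a simplicial bimodule and $i\geq1$. Then there is a homomorphism
\[
\tau\colon K_{i+1}(C\oplus N)\to\HH_i(C;N),
\]
with Hochschild homology taken over $\FF$, whose composite with
\[
\pi_iN\to\pi_i\GL_1(C\oplus N)\to K_{i+1}(C\oplus N)
\]
is induced, up to sign, by the inclusion of the $0$-simplices. Explicitly, $\tau$ is the Dennis trace, followed by the projection to the part $S^1_+\wedge\HH(C;N)$ of degree one in $N$ and by the collapse $S^1_+\to S^1$. On the nerve of $1+N$, the degree one part of the trace formula $(g_1,\dots,g_k)\mapsto(g_1\cdots g_k)^{-1}\otimes g_1\otimes\dots\otimes g_k$ is the standard section $S^1\wedge N\to S^1_+\wedge N$. This gives the stated property.

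\begin{lemma}\label{amplify}
Let $\pi$ be the free product of $\Pi$ with the free group on $w_1,w_2$. For $A=\ZZ\pi$ and every $i\geq1$ the kernel of $\chi_i$ has infinite rank.
\end{lemma}
\begin{proof}
Write $L=L(\ZZ\pi)$, and model $D=D(\Pi)$ by a simplicial $\FF$-algebra. By Proposition \ref{nondiscrete} there is $z\in\pi_1L(\ZZ\Pi)$ with non-zero image $\bar z\in\pi_1D$. Put
\[
y=\big(z(w_1-1)\big)^{i-1}z\,(w_2-1)\in\pi_iL
\]
and consider the homomorphism
\[
\kappa\colon\ZZ[x]\xrightarrow{h\mapsto hy}\pi_iL\cong\pi_i\GL_1(L)\longrightarrow K_{i+1}(L).
\]
Its image dies in $K_{i+1}(\pi_0L)$, because $\GL_1(\pi_0L)$ is discrete. Hence it lies in the reduced group and in the kernel of $\chi_i$. We show that $\kappa$ is injective.

Adjoin a free variable $\epsilon$ to $D$ and divide by the $i$-th power of the ideal it generates. This gives an algebra $C=\bigoplus_{j=1}^iD^{\otimes j}$, with tensor powers over $\FF$. Let $N=C\otimes_\FF C$ be the free bimodule. The classifying space of $\pi$ is the wedge of that of $\Pi$ with two circles. So the map $\FF\Pi\to D$ extends to a map $\FF\pi\to C\oplus N$ with
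\[
w_1\mapsto1+\epsilon,\qquad w_2\mapsto1+1\otimes1.
\]
The ring $\pi_0(C\oplus N)$ is a nilpotent extension of $\pi_0D$, and the map $\ZZ\pi[x]\to\pi_0D$ factors through $\ZZ\Pi[x]$. Thus $\Sigma$ becomes invertible. By Lemma \ref{pi0} we obtain a map $L\to C\oplus N$, which restricts to the canonical map on $L(\ZZ\Pi)$.

This map sends $hy$ to $\pm h\bar z^{\otimes i}\otimes1\in\pi_iN$. Under $\HH(C;N)\simeq C$, the trace $\tau$ therefore takes the image of $\kappa(h)$ to $\pm h\bar z^{\otimes i}\in\pi_iC$. By the K\"unneth formula over $\FF$ this is non-zero for $h\neq0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Ring Theorem} (3)]
The group $G$ is obtained from $\langle a\rangle$ by two ascending HNN extensions, so it has a finite classifying space. The same then holds for $\Gamma$, $\Pi$ and $\pi$. By Davis's reflection group trick (\cite[Chapter 11]{Dav08}), every group with a finite classifying space is a retract of the fundamental group of a closed aspherical manifold. Choose such a manifold $W$ for $\pi$. Since $\chi_i$ is natural, its kernel for $\ZZ[\pi_1W]$ contains its kernel for $\ZZ\pi$, which has infinite rank by Lemma \ref{amplify}. By part (1), $\Tor_2^{A[x]}(\Lambda,\Lambda)\neq0$.
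\end{proof}

\begin{remark}
The failure is also visible at the level of spaces. By Lemma \ref{pi0}, $L(\ZZ\pi)\simeq L(\Sph[\pi])\wedge H\ZZ$, so a non-zero multiple of $y$ lifts to $\pi_iL(\Sph[\pi])$. Hence for $i\geq1$ the linearisation map from the reduced $i$-th $K$-group of all endomorphisms over $W$ to $\tilde K_{i+1}(\Lambda)$ also has a kernel of infinite rank.
\end{remark}

\begin{thebibliography}{BGT16}
\bibitem[Alm74]{Alm74} G. Almkvist, \emph{The Grothendieck ring of the category of endomorphisms}, J. Algebra 28 (1974), 375--388.
\bibitem[Bet05]{Bet05} S. Betley, \emph{Algebraic $K$-theory of parameterized endomorphisms}, $K$-Theory 36 (2005).
\bibitem[BGT13]{BGT13} A. Blumberg, D. Gepner and G. Tabuada, \emph{A universal characterization of higher algebraic $K$-theory}, Geom. Topol. 17 (2013).
\bibitem[BGT16]{BGT16} A. Blumberg, D. Gepner and G. Tabuada, \emph{$K$-theory of endomorphisms via noncommutative motives}, Trans. Amer. Math. Soc. 368 (2016), 1435--1465.
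\bibitem[BC95]{BC95} J.-B. Bost and A. Connes, \emph{Hecke algebras, type III factors and phase transitions with spontaneous symmetry breaking in number theory}, Selecta Math. 1 (1995).
\bibitem[Dav08]{Dav08} M. Davis, \emph{The geometry and topology of Coxeter groups}, Princeton University Press, 2008.
\bibitem[DM94]{DM94} B. Dundas and R. McCarthy, \emph{Stable $K$-theory and topological Hochschild homology}, Ann. of Math. 140 (1994).
\bibitem[Dw06]{Dw06} W. Dwyer, \emph{Noncommutative localization in homotopy theory}, in: London Math. Soc. Lecture Note Ser. 330, 2006.
\bibitem[Goo86]{Goo86} T. Goodwillie, \emph{Relative algebraic $K$-theory and cyclic homology}, Ann. of Math. 124 (1986).
\bibitem[Gra77]{Gra77} D. Grayson, \emph{The $K$-theory of endomorphisms}, J. Algebra 48 (1977).
\bibitem[KK24]{KK24} D. Kirstein and C. Kremer, \emph{A twisted Bass--Heller--Swan decomposition for localising invariants}, arXiv:2410.22877.
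\bibitem[KW08]{KW08} J. Klein and B. Williams, \emph{The ``fundamental theorem'' for the algebraic $K$-theory of spaces III. The nil-term}, Proc. Amer. Math. Soc. 136 (2008).
\bibitem[LT23]{LT23} M. Land and G. Tamme, \emph{$K$-theory and pushouts}, preprint, 2023.
\bibitem[Lev15]{Lev15} F. Levikov, \emph{The $K$-theory of endomorphisms of spaces}, arXiv:1511.08376.
\bibitem[LM12]{LM12} A. Lindenstrauss and R. McCarthy, \emph{On the algebraic $K$-theory of formal power series}, arXiv:1010.6040.
\bibitem[NRS04]{NRS04} A. Neeman, A. Ranicki and A. Schofield, \emph{Representations of algebras as universal localizations}, Math. Proc. Cambridge Philos. Soc. 136 (2004).
\bibitem[NS18]{NS18} T. Nikolaus and P. Scholze, \emph{On topological cyclic homology}, Acta Math. 221 (2018).
\bibitem[Ran98]{Ran98} A. Ranicki, \emph{High-dimensional knot theory}, Springer, 1998.
\bibitem[RS06]{RS06} A. Ranicki and D. Sheiham, \emph{Blanchfield and Seifert algebra in high-dimensional boundary link theory I: Algebraic $K$-theory}, Geom. Topol. 10 (2006), 1761--1853.
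\bibitem[Sch85]{Sch85} A. Schofield, \emph{Representations of rings over skew fields}, London Math. Soc. Lecture Note Ser. 92, 1985.
\bibitem[She01]{She01} D. Sheiham, \emph{Non-commutative characteristic polynomials and Cohn localization}, J. London Math. Soc. 64 (2001).
\bibitem[Wal78]{Wal78} F. Waldhausen, \emph{Algebraic $K$-theory of topological spaces I}, Proc. Sympos. Pure Math. 32, Part 1, 1978.
\end{thebibliography}

\end{document}
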